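\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\op}{\operatorname}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sel}{\operatorname{Sel}}

\begin{document}
\title[Severi--Brauer fibrations and norm equations]{Unirationality of certain
Severi--Brauer fibrations and of varieties defined by norm forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of characteristic $0$ and let $A$ be a central simple algebra of
degree $m$ over $k(t)$, whose residues have orders $e_1,\ldots,e_n$ at $n\leq 4$ geometric
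points and vanish elsewhere. Suppose that $m\bigl(\sum(1-1/e_i)-2\bigr)\leq 2$. We show that
the Severi--Brauer fibration of $A$ is $k$-unirational as soon as one smooth fibre has a
$k$-rational point. This covers all Severi--Brauer surface bundles with at most four singular
fibres, and gives a three-dimensional analogue of a theorem of Koll\'ar and Mella on conic
bundles. It also covers the equation $N_{K/k}(X)=f(t)$ when $K/k$ is cyclic of degree $m$ and
the curve $y^m=f(t)$ has genus at most two. We then turn to the sextics $t^6+at^3+b$, which
were left out of Ulas's theorem on pure cubic norms. Using the recently announced converse
theorem for Selmer groups, we show that for a pure cubic field $K$ and a sextic
$f\in\Q[t]$ irreducible over $\Q(\sqrt{-3})$, one non-trivial rational solution of
$N_{K/\Q}(X)=f(t)$ implies unirationality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

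Let $k$ be a field of characteristic $0$, let $K/k$ be an extension of degree $m$ and let
$f\in k[t]$ be non-zero. We write $\cS_f$ for the variety
\begin{equation}\label{norm}
\cS_f:\quad N_{K/k}(X_1\omega_1+\cdots+X_m\omega_m)=f(t),
\end{equation}
where $\omega_1,\ldots,\omega_m$ is a basis of $K$. A point of $\cS_f$ is {\it non-trivial} if
$f(t)\neq 0$. A basic problem is to decide whether one non-trivial $k$-rational point forces
$\cS_f$ to be $k$-unirational.

The answer is positive over local fields \cite{Kol}. Over an arbitrary field most of what is
known concerns $m=2$, where $\cS_f$ is a conic bundle. Ch\^atelet surfaces were treated in
\cite{CTSSD}, and Mestre \cite{Mes} found constructions for some larger degrees. Koll\'ar and
Mella \cite[Corollary 8]{KM} proved that every conic bundle over $\PP^1$ with a rational point
and at most seven singular fibres is unirational. For $m=3$ and $\deg f\leq 3$ one has a cubic
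hypersurface, see \cite{CSal}. V\'arilly-Alvarado and Viray \cite[Problem 6.2]{VV} raised the
problem for cyclic extensions of prime degree $p$ and $\deg f=2p$. Ulas \cite{Ulas} settled the
case of pure cubic extensions and $\deg f\leq 6$, apart from an exceptional family whose members
can be brought to the form $t^6+at^3+b$. For larger $m$ there are strong results on rational
points over $\Q$ when $f$ has two distinct roots \cite{HS,BHB,DSW}. They rest on analytic methods
and do not produce rational curves.

The constructions of Mestre and Ulas are explicit polynomial identities. Our main result is
obtained differently, from the Riemann--Roch theorem for a maximal order, and it applies to
algebras which need not be split by a constant extension. Let $A$ be a central simple algebra of
degree $m$ over $k(t)$. Its {\it poles} $t_1,\ldots,t_n\in\PP^1(\bar k)$ are the geometric points
lying over the closed points at which $A$ has a non-zero residue (see \cite[Chapter 6]{GS}). Let
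$e_i$ be the order of the residue at $t_i$. It divides $m$, and we put
\begin{equation*}
\delta=\delta(A)=m\Bigl(\sum_{i=1}^{n}\Bigl(1-\frac1{e_i}\Bigr)-2\Bigr).
\end{equation*}
For a field $L\supset k$, a point $\tau\in\PP^1(L)$ is called {\it split} if it is not a pole and
the specialization $A(\tau)\in\op{Br}L$ vanishes. We write $X_A\to\PP^1$ for any variety whose
generic fibre is the Severi--Brauer variety of $A$.

In Section \ref{sec2} we prove that if $\delta\leq 2$, $n\leq 4$ and $\PP^1(k)$ contains a split
point, then $X_A$ is $k$-unirational (Theorem \ref{main}). No assumption is made on the residues
or on the fields of definition of the poles. The boundary case $\delta=2$ includes the types
\begin{equation*}
\begin{array}{c|ccccccc}
m&3&4&5&6&6&8&10\\ \hline
(e_i)&(3,3,3,3)&(2,2,4,4)&(5,5,5)&(3,6,6)&(2,2,3,3)&(2,8,8)&(2,5,10).
\end{array}
\end{equation*}
The first column is the case of Severi--Brauer surface bundles with four singular fibres. The
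standard model of such a bundle with $n$ singular fibres has $(-K)^3=54-12n$. So we cover exactly
the range in which this number is positive, as \cite{KM} does for conic bundles, where $K^2=8-n$.
For the equation (\ref{norm}) with $K/k$ cyclic we obtain unirationality whenever the curve
$y^m=f(t)$ has genus at most two. This includes the equations of \cite{HS} and \cite{BHB,DSW} for
all cyclic extensions of degree at most six.

Section \ref{sec3} deals with the exceptional family of \cite{Ulas} over $\Q$. Let $K$ be any
cubic field, of discriminant $\Delta$. We show that the rational points of
$N_{K/\Q}(X)=t^6+at^3+b$ are Zariski dense if $a^2-4b$ is not a square in
$\Q(\sqrt{-3},\sqrt{\Delta})$. For pure $K$ it follows that Ulas's theorem holds, without
exceptions, for all sextics which are irreducible over $\Q(\sqrt{-3})$. That section depends on the
preprint \cite{OA}; Section \ref{sec2} does not.

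We do not settle the conjecture of Ulas \cite[Conjecture 2.7]{Ulas} on cyclic cubic extensions and
arbitrary sextics, where $\delta=6$ in general. His question on exceptional quintics
\cite[Question 2.4]{Ulas} also remains open.

\section{Rational curves on $X_A$ with $\delta\leq 2$ and on $\cS_f$ with cyclic
extension $K/k$}\label{sec2}

We keep the notation of the introduction. Let $\cA\subset A$ be a sheaf of maximal orders on
$\PP^1_k$, and let $\cA^*\supset\cA$ be its dual with respect to the reduced trace. We recall the
local structure of $\cA$ (see \cite{Rei} for maximal and hereditary orders). Away from the poles
$\cA$ is an Azumaya algebra and $\cA^*=\cA$. The completion of $\cA\otimes\bar k$ at $t_i$ is
isomorphic to the ring of matrices over $\bar k[[\pi]]$ whose value at $\pi=0$ preserves a flag
with $e_i$ graded pieces, each of dimension $m/e_i$. We call this a flag {\it of type} $e_i$. The
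radical $\mathfrak r$ of this ring satisfies $\mathfrak r^{e_i}=(\pi)$, and the dual of the ring is
$\pi^{-1}\mathfrak r$.

It follows that $\cA^*/\cA$ has dimension $m^2\sum(1-1/e_i)$ over $k$. This dimension equals
$-2\deg\cA$, so $\chi(\cA)=m^2+\deg\cA=-m\delta/2$. Put
\begin{equation*}
V=V(\cA)=\{z\in A:\ z\,dt\in H^0(\PP^1,\cA^*\otimes\Omega^1)\}.
\end{equation*}
By Serre duality $V$ is dual to $H^1(\PP^1,\cA)$. Since $1\in H^0(\PP^1,\cA)$, we get
\begin{equation}\label{dimV}
\dim V\geq \frac{m\delta}{2}+1 .
\end{equation}
(Riemann--Roch for orders goes back to Witt \cite{Witt}.)

Write the reduced characteristic polynomial of $z\in V$ as
$\lambda^m+\sum_{j=1}^m c_j(z)\lambda^{m-j}$. The eigenvalues of an element of $\mathfrak r$ have
valuation at least $1/e_i$. Hence $c_j(z)\,dt^j$ has a pole of order at most
$\lfloor j(1-1/e_i)\rfloor$ at $t_i$, and it is regular elsewhere. We may thus regard $c_j(z)$ as
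an element of
\begin{equation*}
W_j=H^0(\PP^1,\cO(d_j)),\qquad
d_j=-2j+\sum_{i=1}^n\Bigl\lfloor j\Bigl(1-\frac1{e_i}\Bigr)\Bigr\rfloor .
\end{equation*}
This defines a morphism of affine spaces
\begin{equation*}
c=(c_1,\ldots,c_m):\ V\longrightarrow W=W_1\oplus\cdots\oplus W_m .
\end{equation*}
For $m\geq2$ we have
\begin{equation}\label{dj}
d_1=-2,\qquad d_{m-1}=\delta+2-n,\qquad d_m=\delta .
\end{equation}
If $e$ divides $m$, then $\sum_{j=1}^m\lfloor j(1-1/e)\rfloor=\frac{m^2}{2}(1-1/e)$. Therefore
$\sum_{j=1}^m(d_j+1)=m\delta/2$. Moreover $\lfloor j(1-1/e)\rfloor\geq (j-1)(1-1/e)$, which gives
$d_j\geq -2+(j-1)\delta/m$. For $\delta>0$ we conclude that $d_j\geq-1$ for all $j\geq 2$, and so
\begin{equation}\label{dimW}
\dim W=\frac{m\delta}{2}+1\qquad\text{if }\delta>0 .
\end{equation}

Split points will be recognized by the following criterion.
\begin{itemize}
\item[$(*)$] Let $L\supset k$, let $\tau\in\PP^1(L)$ be different from the poles, and let $s$ be a
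section of $\cA\otimes L$ near $\tau$. If the reduced norm of $s$ has a simple zero at $\tau$, then
$\tau$ is split.
\end{itemize}
Indeed, the corank of $s(\tau)$ is positive and does not exceed the order of vanishing of the
determinant, so it equals $1$. The right annihilator of $s(\tau)$ is then a right ideal of
dimension $m$ in a central simple $L$-algebra of degree $m$, and this algebra is split.

\begin{thm}\label{main}
Let $k$ be a field of characteristic $0$ and let $A$ be a central simple algebra over $k(t)$ with
$n$ poles. Suppose that $\delta(A)\leq 1$, or that $\delta(A)=2$ and $n\leq 4$. If $\PP^1(k)$
contains a split point, then $A$ is split by a substitution $t=\varphi(u)$ with
$\varphi\in k(u)\setminus k$. In particular $X_A$ is $k$-unirational.
\end{thm}

\begin{proof}
The hypotheses are preserved when $A$ is replaced by the division algebra in its class. So we
assume that $A$ is a division algebra of degree $m\geq2$. We choose the coordinate so that $t=0$ is
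split and $\infty$ is not a pole.

It is enough to find a finitely generated purely transcendental extension $L/k$ and a split point
$\tau\in L\setminus k$. For then the map $\tau$ from an affine space to $\PP^1$ lifts to a rational
map to $X_A$, and its restriction to a general $k$-line gives $\varphi$. After the base change
$t=\varphi(u)$ the variety $X_A$ becomes birational to $\PP^1\times\PP^{m-1}$.

In the first two steps we choose $\cA$ so that $V(\cA)\otimes\bar k$ has no non-zero nilpotent
element. In the remaining steps we construct $\tau$.

\smallskip
\noindent{\it Step 1. A good order over $\bar k$.}
For flags $F_i$ of type $e_i$ in $\bar k^m$, let $\cB\subset M_m(\cO_{\PP^1})$ be the order of
matrices whose value at $t_i$ preserves $F_i$ for each $i$. The elements of $V(\cB)$ are the sums
\begin{equation*}
z=\sum_{i=1}^n\frac{R_i}{t-t_i},\qquad \sum_{i=1}^n R_i=0,
\end{equation*}
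where $R_i$ preserves $F_i$ and acts as zero on its graded pieces. The tuples of flags for which
some non-zero $z$ is nilpotent form a closed set. We claim that it does not contain the generic
tuple.

Write $F_i=u_iF_i^0$, where the $F_i^0$ are standard flags and the entries of the matrices $u_i$
are independent variables. Let $\Lambda$ be an algebraic closure of the field which they generate
over $\bar k$, and suppose that $z$ as above is nilpotent in $M_m(\Lambda(t))$. Choose
$g\in GL_m(\Lambda(t))$ such that $g^{-1}zg$ is strictly upper triangular. Let $\partial$ be a
$\bar k$-derivation of $\Lambda$, extended by $\partial t=0$, and consider the differential form
\begin{equation*}
\beta=\Tr\bigl(z\,(\partial g)g^{-1}\bigr)\,dt .
\end{equation*}
It does not change when $g$ is multiplied on the right by an invertible upper triangular matrix
over $\Lambda(t)$. Thus, when studying $\beta$ at a point $x\in\PP^1(\Lambda)$, we may assume by the
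Iwasawa decomposition that $g\in GL_m(\cO_x)$. Since $\partial$ preserves $\cO_x$, the form $\beta$
is regular away from the poles.

As $\partial t_i=0$, the residue of $\beta$ at $t_i$ is $\Tr(R_i(\partial g_i)g_i^{-1})$, where
$g_i=g(t_i)$. By the Bruhat decomposition $g_i=u_ipwb$, where $p$ preserves $F_i^0$, $w$ is a
permutation matrix and $b$ is upper triangular. Then
\begin{equation*}
(\partial g_i)g_i^{-1}=(\partial u_i)u_i^{-1}+u_i(\partial p)p^{-1}u_i^{-1}
+g_i\,b^{-1}(\partial b)\,g_i^{-1}.
\end{equation*}
The second term preserves $F_i$, so its product with $R_i$ has trace $0$. The same holds for the
third term, because $g_i^{-1}R_ig_i$ is strictly upper triangular. The residue theorem now gives
\begin{equation*}
\sum_{i=1}^n\Tr\bigl(R_i(\partial u_i)u_i^{-1}\bigr)=0 .
\end{equation*}
In characteristic $0$ the matrices $\partial u_i$ can be prescribed arbitrarily, so all $R_i$
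vanish. This proves the claim. We fix flags over $\bar k$ for which $V(\cB)$ has no non-zero
nilpotent element.

\smallskip
\noindent{\it Step 2. A good order over $k$.}
Let $\cA_0$ be any maximal order in $A$ and put $U=\PP^1_{\bar k}\setminus\{0\}$. By Tsen's theorem
$A\otimes\bar k\simeq M_m(\bar k(t))$. Since $\cO(U)$ is a principal ideal domain, the isomorphism
can be chosen so that $\cA_0\otimes\bar k$ is contained in $M_m(\cO_U)$ over $U$. It is then
defined there by flags of type $e_i$ at the points $t_i$. The evaluation map
$SL_m(\cO(U))\to\prod_i SL_m(\bar k)$ is surjective, as one sees on elementary matrices. Hence we
can arrange that $\cA_0\otimes\bar k$ and $\cB$ coincide over $U$.

Because the point $0$ is split, we can identify the completion of $\cA_0$ at $0$ with
$M_m(k[[t]])$. By the theory of elementary divisors, the completion of $\cB$ at $0$ is then
\begin{equation}\label{local}
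\gamma D\,M_m(\bar k[[t]])\,D^{-1}\gamma^{-1},\qquad D=\op{diag}(t^{a_1},\ldots,t^{a_m}),
\end{equation}
where $0\leq a_j<N$ for some $N$, and $\gamma$ is a polynomial matrix of degree less than $N$ with
$\det\gamma(0)\neq0$. Keep $D$ fixed and let $\gamma$ run through the variety $\Gamma$ of all such
matrices. This is an open subset of an affine space over $k$. Let $\cA_\gamma$ be the order which
agrees with $\cA_0$ away from $0$ and is given by (\ref{local}) at $0$.

All the spaces $V(\cA_\gamma)$ lie in one finite-dimensional space, and the condition
$z\in V(\cA_\gamma)$ is closed in $(\gamma,z)$. So the set of $\gamma$ for which $V(\cA_\gamma)$
contains a non-zero nilpotent element is closed in $\Gamma_{\bar k}$. By Step 1 it is a proper
subset, and we can pick $\gamma\in\Gamma(k)$ outside it. Then $\cA=\cA_\gamma$ is defined over $k$
and is a maximal order in $A$.

For this order the components of $c$ are homogeneous polynomials on $V$ whose only common zero over
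$\bar k$ is the origin. Therefore
\begin{equation}\label{finite}
c:V\to W\quad\text{is a finite morphism.}
\end{equation}
We identify the completion of $\cA$ at $0$ with $M_m(k[[t]])$. In particular each $z\in V$ has a
value $z(0)\in M_m(k)$.

\smallskip
\noindent{\it Step 3. The case $\delta=2$.}
By (\ref{dimV}), (\ref{dimW}) and (\ref{finite}) we have $\dim V=\dim W=m+1$. Let $v$ be a column
of $m$ independent variables and put $L=k(v)$. The equation
\begin{equation*}
z(0)\,v=0
\end{equation*}
imposes $m$ linear conditions, so it has a non-zero solution $z\in V\otimes L$. The algebra $A$
remains a division algebra over the purely transcendental extension $L(t)$ of $k(t)$. Hence
$c_m(z)$ is a non-zero binary quadratic form. It vanishes at $0$; let $\tau\in\PP^1(L)$ be its
other zero. We claim that $\tau\notin\PP^1(k)$.

Let $r$ be the corank of $z(0)$. It does not exceed the order of $c_m(z)$ at $0$, so $r=1$ or
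$r=2$. Let $\mu$ be a further variable and let $Z\subset V$ be the $k$-variety with generic point
$\mu z$. The field $k(v,\mu z)=L(\mu)$ has transcendence degree $m+1$ over $k$. The vector $v$ lies
in an $r$-dimensional linear space defined over $k(\mu z)$. Using (\ref{finite}) we obtain
\begin{equation*}
\dim c(Z)=\dim Z\geq m+1-r .
\end{equation*}
Thus $c(Z)$ has codimension at most $r$ in $W$.

Suppose that $\tau\in\PP^1(k)$. Then $c_m(Z)$ lies in a line of the three-dimensional space $W_m$.
So $c(Z)$ has codimension at least $2$, and $r=2$. But then all minors of $z(0)$ of size $m-1$
vanish, so $c_{m-1}(z)$ vanishes at $0$. This is a non-trivial linear condition on $W_{m-1}$,
because $d_{m-1}=4-n\geq0$ by (\ref{dj}). Hence $c(Z)$ has codimension at least $3$, a
contradiction.

So $\tau\in L\setminus k$. In particular $\tau$ is not a pole and is a simple zero of $c_m(z)$. By
$(*)$ it is split.

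\smallskip
\noindent{\it Step 4. The case $\delta=1$.}
By (\ref{dimV}), (\ref{dimW}) and (\ref{finite}) the map $c$ is surjective. Let $z$ be the generic
point of $V$ and $L=k(V)$. The zero $\tau$ of the linear form $c_m(z)$ lies in $L\setminus k$, and
it is split by $(*)$.

\smallskip
\noindent{\it Step 5. The case $\delta\leq0$.}
We first find $v\in k^m$ which does not belong to the space $\{z(0)v: z\in V\}$. We have
$d_j\leq j\delta/m$, with equality only if $l=\op{lcm}(e_i)$ divides $j$. If $\delta<0$, then
$W=0$, so $V=0$ and any $v\neq0$ will do. If $\delta=0$, then $l\geq2$ and
$\dim V\leq\dim W=m/l$. The characteristic polynomial of $z(0)$ is a polynomial in $\lambda^l$, so
the fixed space of $z(0)$ has dimension at most $m/l$. It is non-zero only for $z$ in a proper
closed subset of $V$. The vectors fixed by some $z(0)$ thus lie in a subvariety of dimension at
most $2m/l-1<m$, and we take $v$ outside it.

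Choose a row vector $w$ with $wv=1$ and $wz(0)v=0$ for all $z\in V$. The matrix $R=vw$ has rank
$1$ and trace $1$, and $\Tr(Rz(0))=0$ for all $z\in V$. By Serre duality there is a section $s$ of
$\cA$ over $\PP^1\setminus\{0\}$ with principal part $R/t$ at $0$. Since $R$ has rank $1$, for a
variable $u$ we have
\begin{equation*}
\op{Nrd}(u+s)=a(u)+\frac{b(u)}{t},
\end{equation*}
where $a$ and $b$ are monic polynomials of degrees $m$ and $m-1$. The point
$\tau=-b(u)/a(u)\in k(u)\setminus k$ is split by $(*)$.
\end{proof}

\begin{rem}
Over $\bar k$ the space $V$ is a space of strongly parabolic Higgs fields and $c$ is the Hitchin
map. Step 1 is a direct proof, in our situation, of the existence of very stable bundles. This is
due to Laumon \cite{Lau}; see \cite{SWW} for the parabolic case and \cite{PP} for the relation with
finiteness of the Hitchin map. The split point is used first to find such a bundle over $k$
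(Step 2), and then to produce new split points from it.
\end{rem}

\begin{rem}\label{many}
Suppose that $n\geq5$ and $\delta\leq2$. If some $e_i\geq3$, then $\delta\geq2m/3$, so $m=3$ and
$\delta=2n-6\geq4$, which is absurd. Hence all $e_i=2$ and $\delta=m(n-4)/2$. So the only cases with
$\delta\leq2$ not covered by Theorem \ref{main} are $(m,n)=(2,6)$, which is contained in \cite{KM},
and $(m,n)=(4,5)$.
\end{rem}

\begin{cor}\label{surfaces}
Let $A$ have degree $3$ and at most four poles, or degree at most $5$ and at most three poles. Then
$X_A$ is $k$-unirational if and only if $\PP^1(k)$ contains a split point.
\end{cor}

\begin{proof}
In the first case $\delta=2n-6\leq2$, and in the second $\delta\leq m-3\leq2$. So Theorem
\ref{main} applies. Conversely, the $k$-points of a unirational variety are Zariski dense.
\end{proof}

We now return to the equation (\ref{norm}). Put
\begin{equation*}
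\delta_m(f)=\sum_{P\in\PP^1(\bar k)}\bigl(m-\gcd(m,\op{ord}_Pf)\bigr)-2m .
\end{equation*}
If the curve $y^m=f(t)$ is geometrically irreducible of genus $g$, then $\delta_m(f)=2g-2$.

\begin{cor}\label{cyclic}
Let $K/k$ be a cyclic extension of degree $m$ and suppose that $\cS_f$ has a non-trivial
$k$-rational point. If $\delta_m(f)\leq2$, then $\cS_f$ is $k$-unirational. In particular this
holds if $m\leq6$ and $f$ has at most two distinct roots in $\bar k$.
\end{cor}

\begin{proof}
Let $A$ be the cyclic algebra defined by $K/k$ and $f$. The order of its residue at $P$ divides
$e'_P=m/\gcd(m,\op{ord}_Pf)$, so $\delta(A)\leq\delta_m(f)$. A non-trivial point gives a split
point.

Suppose that at most four of the $e'_P$ exceed $1$. By Theorem \ref{main} there is
$\varphi\in k(u)\setminus k$ such that $f(\varphi(u))$ is a norm from $K(u)$. So $\cS_f$ is
dominated by the product of a line and the norm one torus of $K/k$, and this torus is rational by
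Hilbert's Theorem 90.

Otherwise the computation of Remark \ref{many} shows that each $e'_P$ is $1$ or $2$. The value $2$
occurs an even number of times, because $\sum\op{ord}_Pf=0$. Thus $m=2$, there are at most six
singular fibres, and we apply \cite[Corollary 8]{KM}.

If $f$ has at most two distinct roots, then $\delta_m(f)\leq m-3$. For $m=6$ one of the three
orders (including the one at infinity) is even, so $\delta_6(f)\leq2$.
\end{proof}

Theorem \ref{main} also has consequences over the complex numbers.

\begin{cor}
Every complex Severi--Brauer surface bundle over $\PP^1\times\PP^1$ whose discriminant curve has
bidegree $(4,d)$ is unirational, for any $d$.
\end{cor}

\begin{proof}
Apply Corollary \ref{surfaces} over $k=\C(s)$, where $s$ is the coordinate whose level curves meet
the discriminant in four points. By Tsen's theorem every $k$-point which is not a pole is split.
\end{proof}

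For $d\geq4$ the very general such fourfold is not stably rational, by \cite[Theorem 1]{KT}.

\section{Rational points on $\cS_f$ with cubic extension $K/\Q$ and
$f(t)=t^6+at^3+b$}\label{sec3}

Ulas's theorem \cite[Theorem 2.1]{Ulas} can be stated as follows. If $K/k$ is a pure cubic extension
and $f$ is a monic sextic without $t^5$ term, then $\cS_f$ is $k$-unirational, except possibly when
$f=t^6+at^3+b$. For these exceptional $f$ we look for elliptic curves of positive rank instead of
rational curves. We need two results.

\begin{itemize}
\item[(A)] (Heath-Brown and Moroz \cite{HBM}.) Let $C\in\Z[x,y]$ be an irreducible cubic form, let
$x_0,y_0\in\Z$ and $N\geq1$. Write $C(x_0+Nx,y_0+Ny)=d\,G(x,y)$ with $d>0$ and $G\in\Z[x,y]$
primitive. If no prime divides all the values of $G$, then $G$ takes infinitely many prime values.
\item[(B)] (\cite{OA}, in the form \cite[Corollary 1.3(ii)]{CTSk}.) An elliptic curve $E/\Q$ with
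$E(\Q)[3]=0$ and $\dim_{\mathbb F_3}\Sel_3(E)=1$ has rank one.
\end{itemize}
Statement (B) comes from a recent preprint. It also follows from the finiteness of the $3$-primary
part of the Tate--Shafarevich group.

\begin{thm}\label{trinomial}
Let $K$ be a cubic field of discriminant $\Delta$ and let $f=t^6+at^3+b\in\Q[t]$. Suppose that
$a^2-4b$ is not a square in $\Q(\sqrt{-3},\sqrt\Delta)$. Then $f(t)$ is a norm from $K$ for
infinitely many $t\in\Q$, and $\cS_f(\Q)$ is Zariski dense in $\cS_f$.
\end{thm}

\begin{proof}
A smooth fibre of $\cS_f$ with a rational point is isomorphic to a torus, so its rational points
are dense. Hence only the first assertion needs a proof. Write
\begin{equation*}
f=(t^3+a/2)^2-r,\qquad r=a^2/4-b,\qquad \kappa=r\Delta^3 ,
\end{equation*}
and for $\nu\in\Q^*$ let $E_\nu$ be the elliptic curve $Y^2=X^3+\kappa\nu^4$.

\smallskip
\noindent{\it Step 1. Elliptic curves mapping to $\cS_f$.}
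For $\xi\in K$ put $\sigma_2(\xi)=\frac12((\Tr\xi)^2-\Tr\xi^2)$. Let $\eta\in K^*$ have trace $0$
and characteristic polynomial $\lambda^3+p\lambda-\nu$ with $p\neq0$. Put
\begin{equation*}
D=4p^3+27\nu^2\in-\Delta\,\Q^{*2},\qquad \vartheta=(4p^3+9\nu^2)+6\nu p\,\eta+4p^2\eta^2 .
\end{equation*}
The traces of $\eta^{-1},\eta^2,\eta^3,\eta^4$ are $p/\nu,-2p,3\nu,2p^2$. From this one computes
\begin{equation*}
\Tr\vartheta=D,\quad \Tr(\eta\vartheta)=0,\quad \Tr(\eta^{-1}\vartheta)=pD/\nu,\quad
\sigma_2(\vartheta)=9\nu^2D .
\end{equation*}
We also have $\sigma_2(\eta^{-1})=\Tr(\eta)/\nu=0$. So for $\xi=xt\,\eta^{-1}+y\vartheta$ we get
\begin{equation*}
\sigma_2(\xi)=9\nu^2Dy^2,\qquad N_{K/\Q}(\xi)=\frac{x^3t^3}{\nu}+b_1xy^2t+b_0y^3,
\end{equation*}
where $b_0,b_1\in\Q$ depend only on $\eta$. Now let $(x,y)$ lie on the curve
\begin{equation}\label{ell}
9\nu^2Dy^2+r=x^3/\nu ,
\end{equation}
and denote the common value of the two sides by $\epsilon$. Thus $\epsilon=N_{K/\Q}(x/\eta)$. The
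norm of $\xi\pm\sqrt r$ from $K(\sqrt r)$ to $\Q(\sqrt r)$ equals $h\pm\epsilon\sqrt r$, where
\begin{equation*}
h=N_{K/\Q}(\xi)+r\Tr\xi=\epsilon t^3+x(b_1y^2+rp/\nu)\,t+b_0y^3+rDy .
\end{equation*}
The equation $h=\epsilon(t^3+a/2)$ is linear in $t$, and its solution is
\begin{equation}\label{tvalue}
t=\frac{\frac a2(9\nu^2Dy^2+r)-b_0y^3-rDy}{x\,(b_1y^2+rp/\nu)} .
\end{equation}
For this $t$ we have $N_{K/\Q}(\xi^2-r)=h^2-r\epsilon^2=\epsilon^2f(t)$, so $f(t)$ is a norm.

Since $rpD\neq0$, the formula (\ref{tvalue}) defines a non-zero function on the curve (\ref{ell}).
It is not constant, because it is multiplied by $\zeta_3^{-1}$ when $x$ is multiplied by a
primitive cube root of unity $\zeta_3$. Multiplying (\ref{ell}) by $D^3\nu^4$ gives
$(3\nu^3D^2y)^2=(D\nu x)^3-rD^3\nu^4$, so this curve is isomorphic to $E_\nu$. It therefore
suffices to find $\eta$ as above for which $E_\nu$ has positive rank.

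\smallskip
\noindent{\it Step 2. Selmer groups.}
The curve $E_\nu$ has a $3$-isogeny $\phi$ to $E'_\nu:Y^2=X^3-27\kappa\nu^4$. The kernels of $\phi$
and of its dual are the Cartier dual modules $M$ and $M'$ of order $3$ on which the Galois group
acts through the characters of $\Q(\sqrt\kappa)$ and $\Q(\sqrt{-3\kappa})$. By hypothesis these two
characters are non-trivial and differ from the character of $\Q(\sqrt\Delta)$.

The Selmer groups of the two isogenies are defined by the images
$L_\ell(\nu)\subset H^1(\Q_\ell,M)$ and $L'_\ell(\nu)\subset H^1(\Q_\ell,M')$ of the local
connecting maps. These images are exact annihilators of each other, and they depend only on the
class of $\nu$ in $\Q_\ell^*/\Q_\ell^{*3}$. (For local and global duality see
\cite[Chapter I]{Mil}.) If $6\kappa\nu$ and $6\kappa$ are $\ell$-adic units and $\ell>3$, they are
the unramified subgroups.

Let $\ell\equiv2\pmod3$ be an odd prime at which $\kappa$ is a unit. Exactly one of $\kappa$ and
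$-3\kappa$ is a square in $\Q_\ell$. Suppose that it is $\kappa$. Then $M=\Z/3$ and $M'=\mu_3$ over
$\Q_\ell$. Both local cohomology groups have dimension $1$. The first consists of unramified
classes, and the second has no non-zero unramified class. The connecting map sends the point
$(0,\nu^2\sqrt\kappa)$ to $(2\nu^2\sqrt\kappa)^{\pm1}\in\Q_\ell^*/\Q_\ell^{*3}$. Hence
\begin{equation}\label{cond}
L_\ell(\nu)=0,\qquad L'_\ell(\nu)=H^1(\Q_\ell,M')\qquad\text{if }\op{ord}_\ell\nu=1 .
\end{equation}
If $-3\kappa$ is a square in $\Q_\ell$, the same holds with $M$ and $M'$ interchanged.

Choose a basis $\eta_1,\eta_2$ of the elements of trace $0$, consisting of algebraic integers. The
form $C(x,y)=N_{K/\Q}(x\eta_1+y\eta_2)\in\Z[x,y]$ is irreducible. Put $\nu_0=C(1,0)$. Let $S$ be the
set of primes dividing $6\nu_0\op{disc}C$ or the numerator or denominator of $\kappa$. Let $Q$ be a
finite set of primes $\ell\equiv2\pmod3$ outside $S$. We define $\Sel(Q)\subset H^1(\Q,M)$ by the
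condition $L_\ell(\nu_0)$ at $\ell\in S$, the condition $L_\ell(\ell)$ at $\ell\in Q$, and the
unramified condition elsewhere. We define $\Sel'(Q)\subset H^1(\Q,M')$ in the same way, and put
\begin{equation*}
s(Q)=\dim\Sel(Q)+\dim\Sel'(Q).
\end{equation*}

Let us add to $Q$ a prime $\ell\equiv2\pmod3$ outside $S\cup Q$ at which $\kappa$ is a square. By
(\ref{cond}) the localization maps
\begin{equation*}
\Sel(Q)\to H^1(\Q_\ell,M),\qquad \Sel'(Q\cup\{\ell\})\to H^1(\Q_\ell,M')
\end{equation*}
have kernels $\Sel(Q\cup\{\ell\})$ and $\Sel'(Q)$. By Poitou--Tate duality their images are exact
annihilators of each other. Hence
\begin{equation}\label{jump}
s(Q\cup\{\ell\})=
\begin{cases}
s(Q)-1&\text{if the first map is non-zero,}\\
s(Q)+1&\text{otherwise.}
\end{cases}
\end{equation}
There is a symmetric statement when $-3\kappa$ is a square at $\ell$.

\smallskip
\noindent{\it Step 3. Reducing $s(Q)$ to zero.}
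We add primes one at a time, as in the methods of Swinnerton-Dyer \cite{SD} and of Mazur and Rubin
\cite{MR}. Let $\alpha\in\Sel(Q)$ be non-zero and put $J=\Q(\sqrt{-3},\sqrt\Delta,\sqrt\kappa)$. The
restriction of $\alpha$ defines a cyclic cubic extension $J_\alpha/J$. Both $J_\alpha$ and $KJ$ are
Galois over $\Q$. The group $\op{Gal}(J/\Q)$ acts on $\op{Gal}(J_\alpha/J)$ and $\op{Gal}(KJ/J)$
through the characters of $\Q(\sqrt\kappa)$ and $\Q(\sqrt\Delta)$. So $J_\alpha\neq KJ$.

In $\op{Gal}(J_\alpha K/\Q)$ choose an element $\rho_0$ of order $2$ which fixes $\sqrt\kappa$ and
moves $\sqrt{-3}$. Let $\rho$ generate $\op{Gal}(J_\alpha K/KJ)$. By Chebotarev's theorem there is a
prime $\ell\notin S\cup Q$ with Frobenius $\rho_0\rho$. Then $\ell\equiv2\pmod3$, the number
$\kappa$ is a square at $\ell$, and $\alpha$ is non-zero at $\ell$. Moreover Frobenius acts on the
roots of $C$ with order at most $2$, so $C$ has a simple root modulo $\ell$. By (\ref{jump}), adding
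$\ell$ decreases $s(Q)$.

The same argument applies to a non-zero element of $\Sel'(Q)$. Starting from the empty set, we reach
a set $Q$ with $s(Q)=0$ such that $C$ has a simple root modulo every $\ell\in Q$.

\smallskip
\noindent{\it Step 4. The last prime.}
Choose $(x_0,y_0)\in\Z^2$ which is $\ell$-adically very close to $(1,0)$ for $\ell\in S$ and
satisfies $\op{ord}_\ell C(x_0,y_0)=1$ for $\ell\in Q$. Let $N$ be a high power of the product of
the primes in $S\cup Q$. Then
\begin{equation*}
C(x_0+Nx,y_0+Ny)=d\,G(x,y),\qquad d=|\nu_0|\prod_{\ell\in Q}\ell ,
\end{equation*}
where $G\in\Z[x,y]$ is congruent to a non-zero constant modulo each prime of $S\cup Q$. No other
prime divides all the values of $G$, because it divides neither $N$ nor $C(1,0)$. After replacing
$(x_0,y_0)$ by $(-x_0,-y_0)$ if necessary, we have $G\equiv2\pmod3$.

By (A) there are infinitely many primes $q\equiv2\pmod3$ for which $\nu=dq$ is the norm of an
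element $\eta$ of trace $0$. These elements are pairwise non-proportional, so all but at most two
of them have $p=\sigma_2(\eta)\neq0$.

For $\ell\in S$ the quotient $\nu/\nu_0$ is close to $\pm1$, and so is a cube in $\Q_\ell$. Thus the
Selmer groups of $\phi$ and of its dual are $\Sel(Q\cup\{q\})$ and $\Sel'(Q\cup\{q\})$. By
(\ref{jump}) their dimensions add up to $1$. Neither $E_\nu$ nor $E'_\nu$ has a rational point of
order $3$, since $M$ and $M'$ are non-trivial modules. So we have an exact sequence
\begin{equation*}
0\to\Sel(Q\cup\{q\})\to\Sel_3(E_\nu)\to\Sel'(Q\cup\{q\}),
\end{equation*}
and a similar one for $E'_\nu$ with the outer terms interchanged. Therefore one of the two curves
has a $3$-Selmer group of dimension $1$. By (B) it has rank one, and hence so does $E_\nu$.
\end{proof}

\begin{cor}\label{pure}
Let $K$ be a pure cubic field and let $f\in\Q[t]$ be a polynomial of degree $6$ which is
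irreducible over $\Q(\sqrt{-3})$. Then $\cS_f$ is $\Q$-unirational if and only if it has a
non-trivial rational point.
\end{cor}

\begin{proof}
Suppose that $f(t_0)$ is a non-zero norm. We move $t_0$ to infinity, divide by $f(t_0)$ and
translate the variable. This replaces $\cS_f$ by a birationally equivalent variety $\cS_{g}$, where
$g$ is a monic sextic without $t^5$ term. Call $t_0$ exceptional if $g=t^6+at^3+b$. If $t_0$ is not
exceptional, Ulas's theorem gives the result.

An exceptional point is fixed by a M\"obius transformation of order $3$ which permutes the six
roots of $f$. So there are only finitely many exceptional points. If $t_0$ is one of them, then
$a^2-4b$ is not a square in $\Q(\sqrt{-3})=\Q(\sqrt\Delta)$, since $g$ is irreducible over this
field. By Theorem \ref{trinomial} there are infinitely many $t_1\in\Q$ for which $f(t_1)$ is a
non-zero norm. We apply Ulas's theorem at one which is not exceptional. The converse is clear.
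\end{proof}

\begin{rem}
The exceptional quintics of \cite[Question 2.4]{Ulas} correspond to trinomials $t^6+at^3+b$ with a
rational root. Then $a^2-4b$ is a square and one of the modules $M$, $M'$ is trivial, so Step 3
breaks down.
\end{rem}

The construction in Theorem \ref{main} uses the fact that a quadratic form with one rational zero
has a second one. For algebras of degree three the next value of $\delta$ is $4$, which is also the
value for conic bundles with eight singular fibres. This suggests the following.

\begin{ques}
Let $A$ be a central simple algebra of degree $3$ over $k(t)$ with five poles, and suppose that
$\PP^1(k)$ contains a split point. Is $X_A$ unirational over $k$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{BHB} T. D. Browning, D. R. Heath-Brown, {\it Quadratic polynomials represented by norm
forms}, Geom. Funct. Anal. 22 (2012), 1124--1190.

\bibitem{CSal} J.-L. Colliot-Th\'el\`ene, P. Salberger, {\it Arithmetic on some singular cubic
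hypersurfaces}, Proc. London Math. Soc. (3) 58 (1989), 519--549.

\bibitem{CTSSD} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, P. Swinnerton-Dyer, {\it Intersections of
two quadrics and Ch\^atelet surfaces. I, II}, J. reine angew. Math. 373 (1987), 37--107; 374
(1987), 72--168.

\bibitem{CTSk} J.-L. Colliot-Th\'el\`ene, A. N. Skorobogatov, {\it Hasse principles from BSD for
small Selmer corank}, arXiv:2612.02859.

\bibitem{DSW} U. Derenthal, A. Smeets, D. Wei, {\it Universal torsors and values of quadratic
polynomials represented by norms}, Math. Ann. 361 (2015), 1021--1042.

\bibitem{GS} P. Gille, T. Szamuely, {\it Central simple algebras and Galois cohomology}, Cambridge
University Press, 2006.

\bibitem{HBM} D. R. Heath-Brown, B. Z. Moroz, {\it On the representation of primes by cubic
polynomials in two variables}, Proc. London Math. Soc. (3) 88 (2004), 289--312.

\bibitem{HS} D. R. Heath-Brown, A. N. Skorobogatov, {\it Rational solutions of certain equations
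involving norms}, Acta Math. 189 (2002), 161--177.

\bibitem{Kol} J. Koll\'ar, {\it Rationally connected varieties over local fields}, Ann. of Math.
150 (1999), 357--367.

\bibitem{KM} J. Koll\'ar, M. Mella, {\it Quadratic families of elliptic curves and unirationality
of degree 1 conic bundles}, Amer. J. Math. 139 (2017), 915--936.

\bibitem{KT} A. Kresch, Yu. Tschinkel, {\it Stable rationality of Brauer--Severi surface bundles},
arXiv:1709.10151.

\bibitem{Lau} G. Laumon, {\it Un analogue global du c\^one nilpotent}, Duke Math. J. 57 (1988),
647--671.

\bibitem{MR} B. Mazur, K. Rubin, {\it Ranks of twists of elliptic curves and Hilbert's tenth
problem}, Invent. Math. 181 (2010), 541--575.

\bibitem{Mes} J.-F. Mestre, {\it Annulation, par changement de variable, d'\'el\'ements de
$\op{Br}_2(k(x))$ ayant huit p\^oles, \`a r\'esidu constant}, C. R. Acad. Sci. Paris S\'er. I
Math. 319 (1994), 1147--1149.

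\bibitem{Mil} J. S. Milne, {\it Arithmetic duality theorems}, Academic Press, 1986.

\bibitem{OA} OpenAI, {\it The Selmer converse for elliptic curves at every prime}, preprint, 2026,
\texttt{github.com/openai/math}.

\bibitem{PP} C. Pauly, A. Pe\'on-Nieto, {\it Very stable bundles and properness of the Hitchin
map}, arXiv:1710.10152.

\bibitem{Rei} I. Reiner, {\it Maximal orders}, Academic Press, 1975.

\bibitem{SWW} X. Su, B. Wang, X. Wen, {\it Parabolic Hitchin maps and their generic fibers},
arXiv:1906.04475.

\bibitem{SD} P. Swinnerton-Dyer, {\it The solubility of diagonal cubic surfaces}, Ann. Sci.
\'Ecole Norm. Sup. (4) 34 (2001), 891--912.

\bibitem{Ulas} M. Ulas, {\it Rational solutions of certain Diophantine equations involving norms},
arXiv preprint, 2013.

\bibitem{VV} A. V\'arilly-Alvarado, B. Viray, {\it Higher-dimensional analogs of Ch\^atelet
surfaces}, Bull. London Math. Soc. 44 (2012), 125--135.

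\bibitem{Witt} E. Witt, {\it Riemann--Rochscher Satz und $Z$-Funktion im Hyperkomplexen}, Math.
Ann. 110 (1935), 12--28.

\end{thebibliography}
\end{document}
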